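\documentclass{amsart}
\usepackage{geometry,parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator*{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:min}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Commensurability of RAAGs by averaging]{On commensurability of RAAGs defined by trees of diameter $4$: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casals-Ruiz, Kazachkov and Zakharov which classifies, up to commensurability, the right-angled Artin groups defined by trees of diameter $4$. Necessity of their condition follows from one averaging identity and the maximum principle on a finite graph. Sufficiency follows from one covering construction.
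\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}

Two groups are \emph{commensurable} if some group embeds in each of them with finite index. For finitely generated groups this implies quasi-isometry, and it is natural to ask, within a given family, how far the converse is from being true.

The \emph{right-angled Artin group} (RAAG) $\GG(\Gamma)$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Commensurability has been studied for several rigid families of RAAGs by Kim and Koberda \cite{KK2} and by Huang \cite{Huang}. Trees are much more flexible. Behrstock and Neumann \cite{BN} proved that the trees of diameter at least $3$ give a single quasi-isometry class, and predicted that diameter $4$ already gives infinitely many commensurability classes. Casals-Ruiz, Kazachkov and Zakharov confirmed this in \cite{CKZ} by a complete classification in diameter $4$, and went on to treat paths in \cite{CKZ2}. According to the recent account in \cite{BGT}, these are still the only families of trees for which the problem is solved. The purpose of this note is to simplify the proof in \cite{CKZ}, which is the only proof of that classification known to us.

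\subsection{Main results}

For a vertex $a$ of a finite tree, put $d(a)=\deg(a)-1$, and call $a$ \emph{inner} if $d(a)\ge 1$. A tree $T$ of diameter $4$ has a unique inner vertex $c$ adjacent to all the other inner vertices. Following \cite{CKZ}, we call $c$ the \emph{centre} and the other inner vertices the \emph{pivots}. A pivot $p$ carries $d(p)$ leaves, and the centre may carry leaves as well. Set
$$
M(T)=\{d(p)\mid p \hbox{ is a pivot of } T\},
$$
where repetitions are ignored. It costs nothing to allow diameter $3$. In that case there are two inner vertices, and we declare either one to be the centre and the other to be a pivot.

\begin{thmA}[Characterisation of commensurability classes, \cite{CKZ}]
Let $T$ and $T'$ be finite trees of diameter $3$ or $4$. The groups $\GG(T)$ and $\GG(T')$ are commensurable if and only if $M(T')=tM(T)$ for some positive rational number $t$.
\end{thmA}

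In particular, the sets $\{1,n\}$, $n\ge 2$, give infinitely many classes. Our argument also yields the description in \cite{CKZ} of the smallest RAAG in each class. We prove it with RAAGs on arbitrary graphs admitted as competitors, and with uniqueness.

\begin{thmB}[Minimal RAAG]
Let $T$ be a finite tree of diameter $3$ or $4$, and let $M_0$ be the set $M(T)$ divided by its greatest common divisor. Up to isomorphism, there is exactly one graph with the fewest vertices among those whose RAAG is commensurable with $\GG(T)$. If $|M_0|=1$, it is the path with four vertices. Otherwise it is the tree $T_0$ of diameter $4$ with no leaves at the centre and with one pivot carrying $m$ leaves for each $m\in M_0$.
\end{thmB}

\subsection{Strategy of the proof}

A commensuration matches the conjugates of inner vertices in the two groups, up to powers, and so stretches each of them by a definite factor. We average these factors over the group. This gives an identity $AQ=PA'$, where $A$ and $A'$ are normalised adjacency operators of the two trees and $P$ is a stochastic matrix (Proposition \ref{prop:identity}). In diameter $4$, the identity makes $1/d(p)$ part of a harmonic function on a finite graph, and the maximum principle gives the necessary condition. For the converse we build one cover of each group, with a pivot for every suitable \emph{pair} of pivots of $T$ and $T'$.

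Several ingredients come from earlier work. The extension graph, and its use as a commensurability invariant, are due to Kim and Koberda \cite{KK,KK2}. Its reduced version is from \cite{CKZ}, as is the idea of applying the Schreier formula to centralisers modulo their centres and counting cosets there. Proposition \ref{prop:identity} is an averaged form of the resulting equations, which are also summed by vertex type in \cite[Section 2]{CKZ2}. Our covers are of the same kind as those in \cite[Section 4]{CKZ}.

There are three simplifications. Averaging removes the need for labelled quotient graphs. The maximum principle replaces the inductive analysis of the linear system, and applies to all trees of diameter $4$ without first reducing them to a normal form. Finally, a single cover replaces three successive constructions and their Bass--Serre computations. The proof of Theorem \ref{thm:main} assumes only Servatius' Centraliser Theorem and elementary facts about free groups and covering spaces.

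\section{Basics on RAAGs}

We write $g\cdot x=gxg^{-1}$, denote the centraliser of $x$ by $C(x)$, and denote the free group on $Y$ by $F(Y)$. For a set $S$ of vertices of $\Gamma$, the subgroup $\langle S\rangle$ is the RAAG of the full subgraph on $S$, and killing the other generators retracts $\GG(\Gamma)$ onto it. Let $S^\perp$ be the set of vertices adjacent to every vertex of $S$. The \emph{support} of an element is the set of generators occurring in a shortest word for it.

\begin{theorem}[Centraliser Theorem, \cite{Serv}]\label{thm:serv}
Let $w\ne 1$ be of minimal length in its conjugacy class in $\GG(\Gamma)$, with support $S$. Write $w=w_1^{n_1}\cdots w_k^{n_k}$, where no $w_i$ is a proper power and the supports of the $w_i$ are the components of the non-commutation graph on $S$. Then
$$
C(w)=\langle w_1\rangle\times\dots\times\langle w_k\rangle\times\langle S^\perp\rangle .
$$
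\end{theorem}

Now let $\Gamma$ be a finite tree of diameter at least $3$, and let $\GG=\GG(\Gamma)$. Let $I$ be the subtree of inner vertices; the notation $b\sim a$ always means adjacency in this subtree. Let $X\subset\GG$ be the set of all conjugates of inner vertices. Abelianising shows that each $v\in X$ is conjugate to only one vertex, which we call its \emph{type} and denote by $[v]$. It also shows that $v^{-1}\notin X$.

\begin{corollary}\label{cor:cent}
If $a\in I$ and $n\neq 0$, then $C(a^n)=C(a)=\langle a\rangle\times F(a^\perp)$. Every non-trivial element of $\GG$ with non-abelian centraliser is a power of exactly one element of $X$.
\end{corollary}
\begin{proof}
The first claim holds because the neighbours of $a$ are pairwise non-adjacent. If $C(w)$ in Theorem \ref{thm:serv} is non-abelian, then $|S^\perp|\ge 2$. As $\Gamma$ has no $4$-cycles, $S$ is then a single inner vertex. For uniqueness, note that if $w\ne1$ is a power of $v\in X$, then $\langle v\rangle$ is the centre of $C(w)$.
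\end{proof}

\section{Necessary conditions for commensurability}

\subsection{The reduced extension graph}

Join two distinct elements of $X$ by an edge if they commute. The result is the \emph{reduced extension graph}, on which $\GG$ acts by conjugation. For $u\in X$, the group $F_u=C(u)/\langle u\rangle$ is free of rank $d([u])+1$, and it acts on the set $\Lk(u)$ of neighbours of $u$.

\begin{lemma}\label{lem:link}
The graph $X$ is connected. The types occurring in $\Lk(u)$ are exactly the vertices $b\sim[u]$, and the neighbours of each type form one $F_u$-orbit. For $w\in\Lk(u)$, the group $\langle w\rangle$ maps isomorphically onto the stabiliser of $w$ in $F_u$.
\end{lemma}
\begin{proof}
Each generator of $\GG$ fixes a vertex of the connected subgraph $I\subset X$, so $X=\GG\cdot I$ is connected.

For the other claims we may assume that $u=a\in I$. Let $\pi:\GG\to C(a)$ be the retraction. If $g\cdot b\in\Lk(a)$, where $b\in I$, then $g\cdot b=\pi(g\cdot b)=\pi(g)\cdot\pi(b)$. Hence $\pi(b)\notin\{1,a\}$, so $b\sim a$ and $g\cdot b\in C(a)\cdot b$. Conversely, every $b\sim a$ lies in $\Lk(a)$. Its stabiliser in $F_a\cong F(a^\perp)$ is the centraliser of a basis element, namely $\langle b\rangle$.
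\end{proof}

For the rest of this section, $\Gamma'$ is a second finite tree of diameter at least $3$, with associated objects $\GG'$, $I'$, $X'$, and $H$ is a group identified with a finite index subgroup of both $\GG$ and $\GG'$.

\begin{lemma}\label{lem:match}
There is an $H$-equivariant graph isomorphism $X\to X'$, $v\mapsto v'$, such that $H\cap\langle v\rangle=H\cap\langle v'\rangle$.
\end{lemma}
\begin{proof}
Let $z$ generate $H\cap\langle v\rangle$. Its centraliser in $H$ has finite index in $C(v)$, and so is non-abelian. By Corollary \ref{cor:cent}, applied in $\GG'$, the element $z$ is a power of a unique $v'\in X'$. Thus $H\cap\langle v\rangle\le H\cap\langle v'\rangle$. The same construction gives a map $X'\to X$, and uniqueness shows that the two maps are equivariant and mutually inverse. Hence the inclusion is an equality. Edges are preserved because, by Corollary \ref{cor:cent}, two vertices commute if and only if any given non-trivial powers of them do.
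\end{proof}

\begin{defn}[Stretch factor, partners]
Put $Z_v=H\cap\langle v\rangle=H\cap\langle v'\rangle$. The \emph{stretch factor} is the positive $H$-invariant function
$$
\rho(v)=\frac{|\langle v'\rangle:Z_v|}{|\langle v\rangle:Z_v|},\qquad v\in X.
$$
Vertices $a\in I$ and $b\in I'$ are \emph{partners} if $[v]=a$ and $[v']=b$ for some $v\in X$.
\end{defn}

Every inner vertex of either tree has at least one partner. Moreover:
\begin{itemize}
\item[(P1)] If two vertices are partners, then every inner neighbour of either one has a partner among the inner neighbours of the other.
\item[(P2)] Two partners of the same vertex are at even distance from each other.
\end{itemize}
Indeed, (P1) follows by applying Lemma \ref{lem:link} to $\Lk(v)\cong\Lk(v')$. For (P2), note that $X$ is connected, and that a path in $X$ projects to walks of the same length in the two trees. If one of these walks is closed, then that length is even.

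\subsection{Commensurability invariant: an averaging identity}

If a function on a group is constant on the right cosets of a finite index subgroup, we denote by $\EE$ its average over these cosets. This does not depend on the subgroup, and can be computed in a finite quotient of the group. For real functions $f$ on $I$ and $f'$ on $I'$, define three functions of $a\in I$:
\begin{align*}
(Af)(a)&=\frac1{d(a)}\sum_{b\sim a}f(b),\\
(Pf')(a)&=\EE_{g\in\GG}\ f'([(g\cdot a)']),\\
(Qf')(a)&=\EE_{g\in\GG}\ \rho(g\cdot a)\,f'([(g\cdot a)']).
\end{align*}
Note that $(Pf')(a)$ is an average of the values of $f'$ at the partners of $a$, in which every partner has positive weight. Exchanging the roles of the two trees defines $A'$, $P'$ and $Q'$.

\begin{prop}\label{prop:identity}
We have $AQ=PA'$ and, symmetrically, $A'Q'=P'A$.
\end{prop}
\begin{proof}
Fix $a\in I$ and $g\in\GG$, and put $u=g\cdot a$. Both $H\cap C(u)$ and $H\cap C(u')$ equal $C_H(Z_u)$. Therefore $L=C_H(Z_u)/Z_u$ is a subgroup of both $F_u$ and $F_{u'}$, of finite indices $N$ and $N'$, say. The Schreier formula gives
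\begin{equation}\label{eq:schreier}
N\,d(a)=\operatorname{rk}(L)-1=N'\,d([u']).
\end{equation}

Let $w_1,\dots,w_r$ represent the $L$-orbits in $\Lk(u)$, so that $w_1',\dots,w_r'$ represent those in $\Lk(u')$. Let $L_i\le L$ be the stabiliser of $w_i$, which is also the stabiliser of $w_i'$. By Lemma \ref{lem:link}, we may regard $L_i$ as a subgroup of both $\langle w_i\rangle$ and $\langle w_i'\rangle$, containing $Z_{w_i}$. Denote its indices in these two groups by $\ell_i$ and $\ell_i'$. Cancelling $|L_i:Z_{w_i}|$ in the definition of $\rho$ gives
\begin{equation}\label{eq:stretch}
\ell_i'=\rho(w_i)\,\ell_i .
\end{equation}

Suppose that $w_i$ has type $b$. By Lemma \ref{lem:link}, some $x\in F_u$ takes $g\cdot b$ to $w_i$, and the elements of $F_u$ taking $g\cdot b$ into $L\cdot w_i$ form the set $L\langle w_i\rangle x$. This set consists of $\ell_i$ of the $N$ right cosets of $L$. Since $C(u)=gC(a)g^{-1}$, it follows that every $H$-invariant function $\phi$ on $X$ satisfies
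\begin{equation}\label{eq:count}
\sum_{b\sim a}\ \EE_{k\in C(a)}\phi(gk\cdot b)=\frac1N\sum_{i=1}^r\ell_i\,\phi(w_i).
\end{equation}
The same count in $F_{u'}$ shows that, for each type occurring in $\Lk(u')$, the numbers $\ell_i'$ with $w_i'$ of that type add up to $N'$.

Now take $\phi(v)=\rho(v)f'([v'])$. Combining \eqref{eq:schreier}, \eqref{eq:stretch} and \eqref{eq:count}, we get
$$
\frac1{d(a)}\sum_{b\sim a}\ \EE_{k\in C(a)}\phi(gk\cdot b)
=\frac1{N'd([u'])}\sum_{i=1}^r\ell_i'\,f'([w_i'])
=(A'f')([(g\cdot a)']).
$$
Average this over $g\in\GG$. Replacing $gk$ by $g$ does not change an average, so the left-hand side becomes $(AQf')(a)$. The right-hand side becomes $(PA'f')(a)$.
\end{proof}

\subsection{The necessary condition for trees of diameter 4}

\begin{prop}\label{prop:weights}
Suppose that $\Gamma$ has diameter $3$ or $4$. Then there is a positive function $\omega$ on $I'$ such that, for every pivot $p$ of $\Gamma$ and every partner $a$ of $p$,
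\begin{equation}\label{eq:weights}
d(a)=d(p)\sum_{b\sim a}\omega(b).
\end{equation}
\end{prop}
\begin{proof}
Let $\one$ be the constant function $1$ on $I$, and put $\omega=Q'\one$, $h=A\one$ and $h'=A'\omega$. The only inner neighbour of a pivot $p$ is the centre $c$. Hence $h(p)=1/d(p)$, and \eqref{eq:weights} says that $h(p)=h'(a)$. By Proposition \ref{prop:identity},
$$
P'h=h',\qquad (Ph')(p)=(AQ\omega)(p)=\lambda h(p),\quad\hbox{where }\lambda=(Q\omega)(c).
$$
By (P2), a partner of a pivot has only pivots as partners. So $\lambda h(p)=(PP'h)(p)$ is an average of values of $h$ at pivots. Choosing $p$ with $h(p)$ largest gives $\lambda\le1$, and choosing it with $h(p)$ smallest gives $\lambda\ge 1$. Thus $\lambda=1$.

Consider the finite bipartite graph joining the pivots to their partners, and the function equal to $h$ on one side and to $h'$ on the other. We have shown that its value at any vertex is an average, with positive weights, of its values at all neighbouring vertices. If it attains its maximum over a component at some vertex, it therefore attains it at all the neighbours too. So it is constant on each component, as required.
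\end{proof}

\begin{corollary}\label{cor:nec}
If $T$ and $T'$ have diameter $3$ or $4$ and $\GG(T)$, $\GG(T')$ are commensurable, then $M(T')$ is a rational multiple of $M(T)$.
\end{corollary}
\begin{proof}
Suppose that the centres $c$ and $c'$ are partners. By (P1), every pivot of either tree has a partner among the pivots of the other. For such a pair $p$, $p'$, equation \eqref{eq:weights} reads $d(p')=\omega(c')d(p)$. Hence $M(T')=\omega(c')M(T)$.

Otherwise $c$ is a partner of a pivot of $T'$. By (P1), every pivot of $T$ is then a partner of $c'$, and \eqref{eq:weights} with $a=c'$ shows that $M(T)$ has one element. By symmetry, so does $M(T')$.
\end{proof}

\section{Characterisation of commensurability classes}

In this section, fixed points count as cycles of a permutation.

\begin{prop}\label{prop:cover}
Let $T$ have diameter $3$ or $4$, and let $Y$ be the set of all neighbours of its centre $c$. Suppose that $F(Y)$ acts transitively on $N$ points, and let $n\geq1$. Then $\GG(T)$ has a finite index subgroup isomorphic to $\GG(\widetilde T)$, where $\widetilde T$ is the following tree. Its centre has $Nd(c)+1$ neighbours. For each pivot $p$ of $T$ and each cycle of $p$ in the action, one of these neighbours carries $nd(p)$ leaves. The remaining neighbours are leaves.
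\end{prop}
\begin{proof}
Gluing a torus to a space, by identifying one of its coordinate circles with a loop $\gamma$, adds one generator to the fundamental group and one relation. The relation says that the new generator commutes with an element representing $\gamma$, which we may choose freely within its conjugacy class. Thus, if $R$ is the bouquet of circles indexed by $Y$, then $\GG(T)=\pi_1(K)$, where $K$ is $R\times S^1$ with $d(p)$ tori glued along $p\times\{*\}$ for each pivot $p$.

The action defines a connected $N$-sheeted cover $\widetilde R\to R$, and $\pi_1(\widetilde R)$ is free of rank $Nd(c)+1$. Take its product with the connected $n$-sheeted cover of $S^1$. The preimage of $p\times\{*\}$ consists of $n$ parallel copies of each $p$-labelled cycle $\gamma$ of $\widetilde R$. Gluing $d(p)$ tori along every copy, for every $p$, produces a connected finite cover of $K$. Its fundamental group is obtained from $\pi_1(\widetilde R)\times\BZ$ by adding, for each pivot $p$ and each $p$-labelled cycle $\gamma$, a set of $nd(p)$ generators commuting with an element $y_\gamma\in\pi_1(\widetilde R)$ that represents $\gamma$. This is the presentation of $\GG(\widetilde T)$, provided that the $y_\gamma$ are distinct members of a basis of $\pi_1(\widetilde R)$.

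To arrange this, mark one edge $e_\gamma$ on each $\gamma$. The cycles are embedded and share no edges, so each marked edge can be bypassed along unmarked ones. Hence $\widetilde R$ has a maximal tree with no marked edges. In the corresponding basis, $\gamma$ is represented by $y_\gamma=e_\gamma t_\gamma$, where $t_\gamma$ is a word in the unmarked basis elements. Replacing every $e_\gamma$ by $y_\gamma$ gives another basis.
\end{proof}

\begin{theorem}[Characterisation of commensurability classes]\label{thm:main}
Let $T$ and $T'$ be finite trees of diameter $3$ or $4$. The groups $\GG(T)$ and $\GG(T')$ are commensurable if and only if $M(T')=tM(T)$ for some positive rational number $t$.
\end{theorem}
\begin{proof}
Necessity is Corollary \ref{cor:nec}. Conversely, suppose that $nM(T)=n'M(T')$ for positive integers $n$, $n'$. Let $\mathcal P$ be the set of pairs $(p,p')$ of pivots of $T$ and $T'$ with $nd(p)=n'd(p')$. For a pivot $y$ of either tree, let $k(y)\ge 1$ be the number of pairs containing it. For a leaf $y$ adjacent to either centre, let $k(y)=1$. Choose an integer $s\ge 2\max_y k(y)$, and put $N=sd(c')$ and $N'=sd(c)$.

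Let each neighbour $y$ of $c$ act on $\{1,\dots,N\}$ by permuting $N-k(y)+1$ points cyclically and fixing the others, so that it has exactly $k(y)$ cycles. Place the long cycle of one neighbour on an initial segment, and that of another neighbour on a final segment. Both segments have more than $N/2$ points, so the action is transitive.

Proposition \ref{prop:cover} now gives a finite index subgroup $\GG(\widetilde T)$ of $\GG(T)$. The centre of $\widetilde T$ has degree $sd(c)d(c')+1$, and there is one pivot for each $(p,p')\in\mathcal P$, carrying $nd(p)=n'd(p')$ leaves. This description is symmetric, so the same construction for $T'$, with $N'$ and $n'$, gives the same tree.
\end{proof}

This completes the classification. For the statement on minimality we use one more published fact: a RAAG quasi-isometric to the RAAG of a tree of diameter at least $3$ is itself defined by a tree of diameter at least $3$, see \cite{BN}.

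\begin{theorem}[Minimal RAAG]\label{thm:min}
Let $T$ be a finite tree of diameter $3$ or $4$, and let $M_0$ be the set $M(T)$ divided by its greatest common divisor. Up to isomorphism, there is exactly one graph with the fewest vertices among those whose RAAG is commensurable with $\GG(T)$. If $|M_0|=1$, it is the path with four vertices. Otherwise it is the tree $T_0$ of diameter $4$ with no leaves at the centre and with one pivot carrying $m$ leaves for each $m\in M_0$.
\end{theorem}
\begin{proof}
The named graphs define groups in the class by Theorem \ref{thm:main}. Any graph $\Gamma'$ that does so is a tree of diameter at least $3$, which settles the case $|M_0|=1$. Otherwise, apply Proposition \ref{prop:weights} to $\Gamma=T_0$ and $\Gamma'$.

By (P2), $I'$ is the disjoint union of the set $W$ of partners of the centre and the set $U$ of partners of pivots. Give $a\in U$ the \emph{colour} $d(p)\in M_0$, where $p$ is a partner of $a$; this is well defined by \eqref{eq:weights}. By (P1), the inner neighbours of a vertex of $U$ lie in $W$, and each vertex of $W$ has neighbours of all colours.

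Root $I'$ at some $b_0\in W$, and grow a subtree $J$ from $b_0$ as follows. At a vertex of $U$, include all its children in $I'$. At a vertex of $W$, include one child of each colour, omitting the colour of its parent if it has one. Then each vertex of $J\cap W$ has exactly one neighbour in $J$ of each colour, and $J$ contains all inner neighbours of each vertex of $J\cap U$. Summing \eqref{eq:weights}, we obtain for every $m\in M_0$
$$
\sum_{a\in J\cap U\ \text{of colour}\ m}d(a)=m\sigma,\qquad\hbox{where }\ \sigma=\sum_{b\in J\cap W}\omega(b)>0.
$$
The left-hand sides are integers and $\gcd M_0=1$, so $\sigma$ is a positive integer. Since $\Gamma'$ is a tree,
$$
|V(\Gamma')|=2+\sum_{a\in I'}d(a)\ \ge\ 2+d(b_0)+\sigma\sum_{m\in M_0}m\ \ge\ 1+|M_0|+\sum_{m\in M_0}m=|V(T_0)|.
$$
If equality holds, then $I'=\{b_0\}\cup(J\cap U)$, $\deg(b_0)=|M_0|$ and $\sigma=1$. The inner vertices are then $b_0$ and one neighbour of each colour $m$, carrying $m$ leaves. Hence $\Gamma'\cong T_0$.
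\end{proof}

\end{document}
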